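\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\In}{{\mathrm{in}}}
\newcommand{\Out}{{\mathrm{out}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Well-posed junction conditions\\ and an impossibility theorem for traffic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lighthill-Whitham-Richards model on a junction of $n$ incoming and $m$ outgoing roads, coupled by an arbitrary Riemann solver. We characterize the solvers for which the Cauchy problem is well posed for all bounded data and all concave fluxes. We then consider the usual requirements of traffic modeling: prescribed turning fractions, and no vehicle held back while there is room for it. A well-posed solver meeting them exists at every $n\times m$ junction if and only if $n\le 2$ or $m=1$. In all other cases there is an open set of junctions at which, for triangular fluxes, \emph{every} such solver has two solutions with the same initial data. The same obstruction occurs for smooth concave fluxes at a suitable junction. The proofs use one Hamilton-Jacobi equation per road to reduce the problem exactly to a differential equation in an orthant.
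\end{abstract}

\section{Introduction}

Conservation of cars does not determine the traffic through a junction, and a coupling rule has to be added. Imbert, Monneau and Zidani \cite{imz} obtained a well-posed model, with any number of roads, by writing a Hamilton-Jacobi (HJ) equation for the vehicle count. Their rule fixes the share of the total flux that comes from each incoming road. They point out that this may be unrealistic; for instance, one empty road stops all the others. Many rules without this defect have been proposed, but uniqueness results for them are scarce.

In this paper we ask which rules are well posed, and whether a realistic one can always be found among them. We answer the first question by a finite-dimensional criterion. The answer to the second is yes for two incoming roads and no for three.

\subsection{Setting of the problem}

\paragraph{The roads.} Let $n,m\ge1$ and $N=n+m$. The incoming roads $k=1,\dots,n$ are copies of $(-\infty,0)$ and the outgoing roads $k=n+1,\dots,N$ are copies of $(0,\infty)$. The densities solve
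\begin{equation}\label{eq:lwr}
\partial_t\rho_k+\partial_xf_k(\rho_k)=0,\qquad \rho_k(0,\cdot)=\rho_k^0 .
\end{equation}
We always make the following assumptions.

\medskip\noindent\textbf{(A0)} Each $\rho_k^0$ is measurable with values in $[0,R_k]$.

\medskip\noindent\textbf{(A1)} Each $f_k\colon[0,R_k]\to[0,\infty)$ is concave and Lipschitz continuous, vanishes at $0$ and $R_k$, and attains its maximum $c_k>0$ at a single point.

\medskip
The number $c_k$ is the \emph{capacity} of the road. A flux is \emph{triangular} if it is affine on both sides of its maximum point. To treat all roads alike we set, for $y>0$,
\[
\begin{array}{lll}
r_k(t,y)=\rho_k(t,-y),& F_k(r)=f_k(r)&\text{if }k\le n,\\
r_k(t,y)=R_k-\rho_k(t,y),& F_k(r)=f_k(R_k-r)&\text{if }k>n.
\end{array}
\]
Then $\partial_tr_k-\partial_yF_k(r_k)=0$. Let $\sigma_k$ be the maximum point of $F_k$. The function $D_k(r)=F_k(\min(r,\sigma_k))$ is the \emph{demand} of an incoming road and the \emph{supply} of an outgoing one.

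\paragraph{Riemann solvers.} Let $C=\prod_k[0,c_k]$. A \emph{Riemann solver} is a Borel map $\Phi\colon C\to C$, giving the fluxes at the junction in terms of the demands and supplies, such that for all $d\in C$:
\begin{itemize}
\item[(R1)] $\Phi(d)\le d$;
\item[(R2)] $\sum_{i\le n}\Phi_i(d)=\sum_{j>n}\Phi_j(d)$;
\item[(R3)] $\Phi(d')=\Phi(d)$ if $\Phi(d)\le d'\le c$ and $d'_k=d_k$ for all $k$ such that $\Phi_k(d)=d_k$.
\end{itemize}
Condition (R3) says that constraints which are not active play no role. It is the invariance principle of \cite{lk}. For continuous $\Phi$ it is equivalent to the consistency condition of \cite{gp}; see Remark~\ref{rem:cons}.

\paragraph{Solutions.} A \emph{solution} is a family of entropy solutions of \eqref{eq:lwr}, with values in $[0,R_k]$, whose strong traces $r^b_k(t)=r_k(t,0^+)$ satisfy
\begin{equation}\label{eq:jc}
F_k(r_k^b)=\Phi_k\big(D_1(r_1^b),\dots,D_N(r_N^b)\big)\quad\text{for all $k$ and a.e. }t>0 .
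\end{equation}
Its \emph{counting functions} are
\[
q_k(t)=\int_0^tF_k(r_k^b(s))\,ds,\qquad u_k(t,y)=q_k(t)+\int_0^yr_k(t,\eta)\,d\eta .
\]
We say that the problem is \emph{well posed} if it has a solution for all data, and if there is $K$ such that any two solutions satisfy
\begin{equation}\label{eq:wp}
\max_k\|u_k-\tilde u_k\|_{L^\infty((0,\infty)^2)}\le K\sum_k\|\rho_k^0-\tilde\rho_k^0\|_{L^1}.
\end{equation}
In particular the solution is then unique.

\paragraph{The modeling requirements.} A \emph{junction} is given by the capacities $c$ and a matrix $A=(a_{ji})_{j>n,\,i\le n}$ with positive entries whose columns sum to $1$. Here $a_{ji}$ is the fraction of the cars of road $i$ that take road $j$. The feasible incoming fluxes form the set
\[
\Omega(d)=\{\gamma\in\R^n:\ 0\le\gamma\le d_\In,\ A\gamma\le d_\Out\}.
\]
A solver is \emph{non-holding} if, for all $d$, we have $\Phi_\Out(d)=A\Phi_\In(d)$ and $\Phi_\In(d)$ is a maximal element of $\Omega(d)$ for the componentwise order. Equivalently, the turning fractions are respected, and either all demands are met or some supply is exhausted. Together with (R1)--(R3), these are the generic requirements for a node model listed in \cite{tcci}. They are met by the flux-maximizing solver of \cite{cgp} and by the priority solvers of \cite{tcci,bno,dgp}.

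\subsection{Main results}

For $w\in C$ and $z\in\R_+^N$, we define $w^z\in C$ by
\[
w^z_k=w_k\ \text{ if }z_k=0,\qquad w_k^z=c_k\ \text{ if }z_k>0 .
\]

\begin{defi}[Dissipative solvers]
A pair $(z,\gamma)\in\R_+^N\times C$ is an \emph{equilibrium} if $\Phi(\gamma^z)=\gamma$. The solver is \emph{dissipative} for a norm $\|\cdot\|$ of $\R^N$ if
\begin{equation}\label{eq:diss}
\|z-\tilde z\|\le\|z-\tilde z+\gamma-\tilde\gamma\|
\end{equation}
for all equilibria $(z,\gamma)$, $(\tilde z,\tilde\gamma)$ such that $\gamma_k=\tilde\gamma_k$ whenever $z_k=\tilde z_k=0$.
\end{defi}

\begin{theo}[Characterization of well-posed solvers]\label{th:char}
For a Riemann solver $\Phi$, the following are equivalent:
\begin{itemize}
\item[(i)] the problem is well posed for all fluxes with capacities $c$;
\item[(ii)] the problem is well posed for one choice of triangular fluxes with capacities $c$;
\item[(iii)] $\Phi$ is Lipschitz continuous and dissipative for some norm.
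\end{itemize}
\end{theo}

The next two theorems determine when well-posedness can be reconciled with the modeling requirements.

\begin{theo}[Two incoming roads or one outgoing road]\label{th:pos}
If $n\le2$ or $m=1$, every junction has a non-holding solver for which the problem is well posed for all fluxes. For $n=2$, one can take the priority solver whose weights $(p_1,p_2)$ maximize $p_1p_2$ over $\Omega(c)$.
\end{theo}

\begin{theo}[Impossibility in all other cases]\label{th:neg}
Let $n\ge3$ and $m\ge2$. There is a nonempty open set of junctions $(A,c)$ with the following property. For triangular fluxes and for \emph{every} non-holding Riemann solver, there are initial data with two distinct solutions. For $n=3$ and $m=2$, this set contains
\begin{equation}\label{eq:ex1}
A=\begin{pmatrix}0.98&0.05&0.9\\0.02&0.95&0.1\end{pmatrix},\qquad c_\In=(1,2,2),\qquad c_\Out=(2,3).
\end{equation}
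\end{theo}

Strictly concave fluxes have a regularizing effect, and one could hope that it restores uniqueness. It does not. The following result applies for instance to the Greenshields flux $f(\rho)=4\rho(1-\rho)$.

\begin{theo}[Impossibility for general concave fluxes]\label{th:smooth}
Let $f$ satisfy (A1), with maximum $1$, and be $C^2$ near both endpoints of its domain. There is a junction with three incoming and six outgoing roads, with fluxes $f_k=\ell_kf(\cdot/\ell_k)$ for some integers $\ell_k\ge1$, at which \emph{every} non-holding Riemann solver has two distinct solutions for some initial data.
\end{theo}

No continuity of the solver is assumed in Theorems~\ref{th:neg} and \ref{th:smooth}.

All these results rest on a representation formula. Let
\[
\Lambda_k(t,\eta)=\max_{0\le r\le R_k}\{tF_k(r)-\eta r\},\qquad u_k^0(y)=\int_0^yr_k(0,\eta)\,d\eta .
\]
The \emph{free flow} of road $k$ is
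\begin{equation}\label{eq:W}
W_k(t)=\min_{\eta\ge0}\{u_k^0(\eta)+\Lambda_k(t,\eta)\}.
\end{equation}
It counts the cars that would cross the end of this road if the junction imposed no restriction. It depends only on $\rho_k^0$, and $w=W'$ takes values in $C$.

\begin{theo}[Representation of solutions]\label{th:rep}
The relation $z=W-q$ is a bijection between the solutions of \eqref{eq:lwr}--\eqref{eq:jc} and the Lipschitz functions $z\colon[0,\infty)\to\R_+^N$ such that $z(0)=0$ and
\begin{equation}\label{eq:queue}
z'=w-\Phi(w^z)\quad\text{a.e.}
\end{equation}
The counting functions are recovered from $q$ by the Hopf-Lax formula \eqref{eq:hl}.
\end{theo}

We call \eqref{eq:queue} the \emph{queue equation} and $w$ its \emph{input}. On an incoming road $z_k$ counts delayed cars. On an outgoing road it counts unused room.

\subsection{Comments}

\paragraph{Known well-posedness results.} Riemann solvers on networks go back to \cite{hr,cgp}. Wave-front tracking gives existence for several of them \cite{cgp,gp,dgp}, and Lipschitz dependence for one solver of \cite{gp}. There are two general uniqueness theories. One is based on $L^1$ contraction \cite{akr,acd,fmr}. The other is based on the comparison principle for a single HJ equation on the junction \cite{imz,im,ls}. They differ as soon as there are three roads \cite{cfgm}. Theorem~\ref{th:char} covers both the $L^1$-dissipative Lipschitz solvers and the solver of \cite{imz}, with different norms; see Remark~\ref{rem:norms}. In Theorem~\ref{th:pos}, the cases $n=1$ and $m=1$ concern the classical diverge and merge rules \cite{dag}, for which well-posedness results are available \cite{imz,gp,hps}. The new case is $n=2$, $m\ge2$, where the weights are given by Nash's bargaining solution \cite{nash}.

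\paragraph{Known negative results.} It is shown in \cite{cgp} that the flux-maximizing solver does not give Lipschitz dependence in $L^1$. Bressan and Yu \cite{by} found examples of non-uniqueness when the turning fractions are unknowns transported by the flow, and models with buffers were developed to avoid such problems \cite{bng}. Here the turning fractions are constant, there is a single junction, and the conclusion holds for all non-holding solvers. To our knowledge, no result of this type was known.

\paragraph{The queue equation.} For triangular fluxes, \eqref{eq:queue} is the continuous link transmission model of \cite{hps,jin}, which builds on \cite{newell,yp}. Hopf-Lax formulas on each road are also used in \cite{bng}. What we need is the exact equivalence with entropy solutions, for general concave fluxes and bounded data. The queue equation resembles a Skorokhod problem, and two ideas come from that theory: looking for a norm adapted to the dynamics \cite{di}, and producing non-uniqueness by a self-similar spiral leaving the origin \cite{be}.

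\paragraph{Limitations and open problems.} The data in Theorems~\ref{th:neg} and \ref{th:smooth} oscillate on a geometric sequence of scales near the junction point. We do not know whether some non-holding solver always gives uniqueness for data of bounded variation. The junction of Theorem~\ref{th:smooth} has roads of very different capacities, and we have not determined the smallest possible $m$ for strictly concave fluxes. Finally, the necessity part of Theorem~\ref{th:char} uses triangular fluxes.

\subsection*{Organization of the article}

Section~\ref{sec:hj} treats the HJ equation on one road and proves Theorem~\ref{th:rep}. Section~\ref{sec:queue} collects elementary properties of the queue equation. Theorems~\ref{th:char} and \ref{th:pos} are proved in Section~\ref{sec:wp}, and Theorems~\ref{th:neg} and \ref{th:smooth} in Section~\ref{sec:ill}.

\subsection*{Notation}

For $x\in\R^N$, we write $x_\In\in\R^n$ and $x_\Out\in\R^m$ for its two blocks and $|x|$ for its $\ell^1$ norm. The vectors $e_k$ form the canonical basis. Inequalities, $\min$, $\max$ and $x^\pm=\max(\pm x,0)$ are understood componentwise.

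\section{From traffic flows to Hamilton-Jacobi equations}\label{sec:hj}

In this section we work on one road and drop the index $k$, except in the proof of Theorem~\ref{th:rep}.

\subsection{The Hopf-Lax formula}

The function $\Lambda$ is convex. Where it is differentiable, $\partial_t\Lambda=F(r)$ and $\partial_\eta\Lambda=-r$, with $r$ a maximizer in its definition. For $t>0$ the maximizers are nonincreasing functions of $\eta/t$, and $\sigma$ is the only one when $\eta=0$. Moreover $\Lambda(t,\eta)=0$ for $\eta\ge tF'(0)$, so the minimum in \eqref{eq:W} is attained.

We use three classical facts on the quadrant $t,y>0$.
\begin{itemize}
\item[(F1)] Since $F$ is not constant on any interval, every entropy solution has a strong $L^1_{\rm loc}$ trace at $y=0$ \cite{panov}.
\item[(F2)] Let $u$ be Lipschitz, with $0\le u_y\le R$ and $u_t=F(u_y)$ a.e. Then $u$ is a viscosity solution of $u_t=F(u_y)$ with $u(0,\cdot)=u^0$ if and only if $u(0,0)=0$ and $u_y$ is an entropy solution with initial datum $(u^0)'$. See \cite{kr}; the statement is local by finite speed of propagation.
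\item[(F3)] Let $q$ be Lipschitz with $q(0)=0$ and $0\le q'\le c$. There is a Lipschitz viscosity solution with $0\le u_y\le R$, $u(0,\cdot)=u^0$ and $u(\cdot,0)=q$ if and only if $q\le W$. It is then unique and equals $\min(U,B)$, where \cite{lions,abs}
\begin{equation}\label{eq:hl}
U(t,y)=\min_{\eta\ge0}\{u^0(\eta)+\Lambda(t,\eta-y)\},\qquad
B(t,y)=\min_{0\le s\le t}\{q(s)+\Lambda(t-s,-y)\}.
\end{equation}
\end{itemize}
Notice that $U(\cdot,0)=W$ and $B(\cdot,0)=q$. Thus, for a given initial datum, entropy solutions correspond one-to-one to the functions $q\le W$ in (F3), and $q'=F(r^b)$.

\subsection{The junction condition}

\begin{lem}[The trace of the demand]\label{lem:trace}
For every entropy solution and a.e. $t$, we have $D(r^b(t))=c$ if $q(t)<W(t)$, and $D(r^b(t))=W'(t)$ if $q(t)=W(t)$.
\end{lem}

\begin{proof}
If $q(t)<W(t)$, then $u=B$ near $(t,0)$. For $y\ge0$, the function $\Lambda(\tau,-y)-\sigma y$ is nondecreasing in $y$, hence so is $B-\sigma y$. Therefore $r\ge\sigma$ a.e. near $(t,0)$. This gives $r^b\ge\sigma$ a.e. in the open set $\{q<W\}$.

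If $q(t)=W(t)$ and $t>0$, let $\eta\ge0$ be optimal in \eqref{eq:W}. Using $u\le U$ and the convexity of $\Lambda$, we get
\[
u(t,y)-u(t,0)\le\Lambda(t,\eta-y)-\Lambda(t,\eta)\le\Lambda(t,-y)-\Lambda(t,0)=\sigma y+o(y).
\]
As $y\to0$, the quotient $(u(\cdot,y)-u(\cdot,0))/y$ tends to $r^b$ in $L^1_{\rm loc}$. Hence $r^b\le\sigma$ a.e. in $\{q=W\}$. On this set, $D(r^b)=F(r^b)=q'=W'$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rep}]
By (F1)--(F3), families of entropy solutions with the given data correspond one-to-one to Lipschitz functions $q\le W$ with $q(0)=0$ and $q'\in C$. By Lemma~\ref{lem:trace}, their demands and supplies at the junction form the vector $w^z$, where $z=W-q$. So \eqref{eq:jc} reads $q'=\Phi(w^z)$, which is \eqref{eq:queue}. This equation itself implies $q'\in C$.
\end{proof}

\subsection{Initial data and inputs}

\begin{lem}[Dependence on the data]\label{lem:L1}
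Two initial data $r^0,\tilde r^0$ satisfy $\|W'-\tilde W'\|_{L^1(0,\infty)}\le\|r^0-\tilde r^0\|_{L^1}$.
\end{lem}

\begin{proof}
Comparing both data with their maximum, we may assume $r^0\le\tilde r^0$. Then $\tilde u^0-u^0$ is nondecreasing and $0\le\tilde W-W\le\|r^0-\tilde r^0\|_{L^1}$. It is enough to prove that
\[
\tilde W(s)+W(t)\le\tilde W(t)+W(s)\quad\text{for }s<t .
\]
Let $a$ be optimal for $\tilde W(t)$ and $b$ for $W(s)$. If $a\ge b$, test $\tilde W(s)$ with $b$ and $W(t)$ with $a$, and use the monotonicity of $\tilde u^0-u^0$. If $a<b$, test $\tilde W(s)$ with $a$ and $W(t)$ with $b$, and use
\[
\Lambda(t,b)-\Lambda(s,b)\le\Lambda(t,a)-\Lambda(s,a).
\]
This inequality holds because, for $\eta\ge0$, the maximizers lie in $[0,\sigma]$, so that $\partial_t\Lambda$ is nonincreasing in $\eta$.
\end{proof}

\begin{lem}[Inputs that can be realized]\label{lem:real}\
\begin{itemize}
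\item[(a)] If $F$ is triangular and $v=F'(0)$, every measurable $w\colon(0,\infty)\to[0,c]$ is the input of the datum $r^0(y)=w(y/v)/v$. This correspondence preserves $L^1$ distances.
\item[(b)] Let $F$ be $C^2$ near $0$ and let $G,M>0$. For all large $\ell$, the following holds for the flux $\ell F(\cdot/\ell)$. Every Lipschitz function $W$ such that $W(0)=0$, $0\le W'\le G$ and $W(t)-Mt\log t$ is concave is the free flow of some initial datum.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $\Lambda(t,\eta)=(ct-\sigma\eta)^+$ for $\eta\ge0$, and $r^0\le\sigma=c/v$. So the minimum in \eqref{eq:W} is attained at $\eta=vt$.

(b) Let $\psi=F'\circ F^{-1}$, using the increasing branch of $F$. On some interval $[0,\varepsilon]$, the function $\log\psi$ is nonincreasing and $L$-Lipschitz. Take $\ell\ge\max(G/\varepsilon,LM)$. From now on $F$, $\sigma$ and $\Lambda$ refer to the rescaled flux.

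Let $w$ be the right derivative of $W$. Let $b(t)\in[0,\sigma]$ solve $F(b(t))=w(t)$, and set
\[
\eta(t)=tF'(b(t))=t\,\psi(w(t)/\ell).
\]
Since $w(t)\le w(s)+M\log(t/s)$ for $s<t$, the function $\eta$ is nondecreasing. Moreover $b(s)$ is a maximizer for $\Lambda(s,\eta(s))$. By the monotonicity of the maximizers, $\partial_s\Lambda(s,\eta(t))$ is at most $w(s)$ for a.e. $s<t$ and at least $w(s)$ for a.e. $s>t$. Hence $s\mapsto W(s)-\Lambda(s,\eta(t))$ is maximal at $s=t$.

Now set $u^0(y)=\sup_{s\ge0}\{W(s)-\Lambda(s,y)\}$ for $y\ge0$. Then $u^0(0)=0$ and $0\le(u^0)'\le\sigma$. We have $u^0(y)+\Lambda(t,y)\ge W(t)$ for all $y$, with equality at $y=\eta(t)$. This is \eqref{eq:W}.
\end{proof}

\section{The queue equation}\label{sec:queue}

We now consider \eqref{eq:queue} with any measurable input $w\colon[0,\infty)\to C$ and any initial value in $\R_+^N$. Solutions are Lipschitz and take values in $\R_+^N$. A \emph{step function} is a function such that each $t\ge0$ has an interval $[t,t+h)$ on which it is constant; the jumps may accumulate from the left. A solution is \emph{polygonal} if its right derivative is a step function.

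\begin{lem}[Basic properties]\label{lem:basic}\
\begin{itemize}
\item[(a)] Let $\gamma=\Phi(d)$ and $z\in\R_+^N$. If $z_k=0$ for all $k$ such that $\gamma_k=d_k<c_k$, then $(z,\gamma)$ is an equilibrium. In particular, an equilibrium remains one if $z$ is replaced by a vector of $\R_+^N$ that vanishes wherever $z$ does.
\item[(b)] A Lipschitz function $z\ge0$ solves \eqref{eq:queue} if and only if $(z,w-z')$ is an equilibrium for a.e. $t$.
\item[(c)] Let $w\in C$ be constant, $z\in\R_+^N$ and $\gamma=\Phi(w^z)$. The function $y(t)=z+t(w-\gamma)$ is a solution for small $t\ge0$, and for all $t\ge0$ if $z=0$. For these $t$, the pair $(y(t),\gamma)$ is an equilibrium.
\item[(d)] For every step input and every initial value, there is a polygonal solution on $[0,\infty)$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), apply (R3) with $d'=\gamma^z$. The second assertion is the case where $d$ is the vector $\gamma^z$ of the given equilibrium.

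For (b), notice that $z_k'=0$ a.e. in $\{z_k=0\}$, so that $(w-z')^z=w^z$ a.e.

For (c), we have $\gamma_k\le w_k$ when $z_k=0$, so $y\ge0$ for the stated times. If $\gamma_k=w^z_k<c_k$, then $z_k=0$ and $\gamma_k=w_k$, so $y_k=0$. We conclude by (a) and (b).

For (d), Zorn's lemma gives a maximal polygonal solution on some interval $[0,T)$. If $T$ were finite, this solution would have a limit at $T$ and could be extended by (c).
\end{proof}

We call the function $y$ in (c) the \emph{linear solution} starting from $z$.

\begin{lem}[Removing the common queue]\label{lem:rebase}
Let $z,\tilde z$ be polygonal solutions with the same step input, and $\delta=z-\tilde z$. Then $\delta^+$ and $\delta^-$ are polygonal solutions with a common step input.
\end{lem}

\begin{proof}
Let $\gamma=w-z'$ and $\tilde\gamma=w-\tilde z'$, so that $\delta'=\tilde\gamma-\gamma$. Set
\[
\hat w=\gamma+(\delta^+)'=\tilde\gamma+(\delta^-)'.
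\]
This is a step function, and $\hat w_k$ equals $\gamma_k$ or $\tilde\gamma_k$ at each time. Hence $\hat w\in C$. Since $\delta^+\le z$ and $\delta^-\le\tilde z$, Lemma~\ref{lem:basic}(a),(b) applies.
\end{proof}

\begin{rem}[Consistency]\label{rem:cons}
In terms of fluxes, the consistency condition of \cite{gp} says that $\Phi(d)$ is unchanged when all inactive coordinates, those with $\Phi_k(d)<d_k$, are raised to $c_k$. This is a special case of (R3). Conversely, let $\Phi$ be continuous and consistent, and perturb slightly the inactive coordinates of $d$. They remain inactive, so by consistency $\Phi$ takes finitely many values under such perturbations. By continuity it is locally constant. Connectedness then gives (R3).
\end{rem}

\section{Proofs of the well-posedness results}\label{sec:wp}

\subsection{Dissipative solvers are well posed}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem~\ref{th:char}]
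We first prove a stability estimate and then deduce existence from it.

\step{Step 1: linear solutions.} Let $y,\tilde y$ be the linear solutions starting from $z,\tilde z$ with the same constant input $w$, and let $\gamma,\tilde\gamma$ be their fluxes. For small $h>0$, the pairs $(y(h)/h,\gamma)$ and $(\tilde y(h)/h,\tilde\gamma)$ are equilibria. If $y_k(h)=\tilde y_k(h)=0$, then $\gamma_k=w_k=\tilde\gamma_k$. So \eqref{eq:diss} gives
\[
\|y(h)-\tilde y(h)\|\le\|y(h)-\tilde y(h)+h(\gamma-\tilde\gamma)\|=\|z-\tilde z\| .
\]

\step{Step 2: stability.} Let $z,\tilde z$ be solutions with inputs $w,\tilde w$. Let $t$ be a time at which both are differentiable and satisfy their equations. Let $y,\tilde y$ be the linear solutions starting from $z(t),\tilde z(t)$ with the same input $w(t)$. Then $z(t+h)=y(h)+o(h)$. Since $\Phi$ is Lipschitz, we also have
\[
\|\tilde z(t+h)-\tilde y(h)\|\le Kh|w(t)-\tilde w(t)|+o(h).
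\]
By Step 1, $\frac{d}{dt}\|z-\tilde z\|\le K|w-\tilde w|$ a.e. Hence
\begin{equation}\label{eq:stab}
\|z(t)-\tilde z(t)\|\le\|z(s)-\tilde z(s)\|+K\int_s^t|w-\tilde w|\qquad\text{for }s\le t .
\end{equation}

\step{Step 3: existence.} Approximate $w$ in $L^1_{\rm loc}$ by step inputs, and take the solutions starting from $0$ given by Lemma~\ref{lem:basic}(d). By \eqref{eq:stab}, they converge locally uniformly to a Lipschitz function $z\ge0$.

Let $t$ be a Lebesgue point of $w$ at which $z$ is differentiable. Let $y$ be the linear solution starting from $z(t)$ with input $w(t)$. Apply \eqref{eq:stab} to $y$ and to the approximations, and pass to the limit. We obtain, for small $h$,
\[
\|z(t+h)-y(h)\|\le K\int_t^{t+h}|w(s)-w(t)|\,ds=o(h).
\]
So $z$ satisfies \eqref{eq:queue} at $t$, and Theorem~\ref{th:rep} provides a solution of \eqref{eq:lwr}--\eqref{eq:jc}.

\step{Step 4: conclusion.} By \eqref{eq:stab} and Lemma~\ref{lem:L1}, the uniform norm of $q-\tilde q=(W-\tilde W)-(z-\tilde z)$ is bounded by a multiple of the $L^1$ distance of the data. By \eqref{eq:hl},
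\[
\|u_k-\tilde u_k\|_\infty\le\max\big(\|u_k^0-\tilde u_k^0\|_\infty,\|q_k-\tilde q_k\|_\infty\big).
\]
This proves \eqref{eq:wp}.
\end{proof}

\subsection{Construction of the norm}

The implication (i)$\Rightarrow$(ii) is trivial, so one implication remains.

\begin{proof}[Proof of (ii)$\Rightarrow$(iii) in Theorem~\ref{th:char}]
By Theorem~\ref{th:rep} and Lemma~\ref{lem:real}(a), there is $K$ such that any two solutions of the queue equation starting from $0$ satisfy
\begin{equation}\label{eq:hyp}
|z(t)-\tilde z(t)|\le K\int_0^\infty|w-\tilde w| .
\end{equation}
Take inputs equal to constants $d,\tilde d$ on $[0,1)$ and to $0$ afterwards. Lemma~\ref{lem:basic}(c),(d) and \eqref{eq:hyp} show that $d\mapsto d-\Phi(d)$ is Lipschitz, and so is $\Phi$.

\step{Step 1: a distance.} For $z,\tilde z\in\R_+^N$, let $\Delta(z,\tilde z)$ be the supremum of $|y(t)-\tilde y(t)|$ over all $t\ge0$ and all polygonal solutions $y,\tilde y$ that start from $z,\tilde z$ and have a common step input. By Lemma~\ref{lem:basic}(d), $\Delta$ satisfies the triangle inequality. Set
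\[
V(\delta)=\Delta(\delta^+,\delta^-),\qquad\delta\in\R^N .
\]
Clearly $V(\delta)\ge|\delta|$. The scaling $y\mapsto\lambda y(\cdot/\lambda)$ and the symmetry of $\Delta$ give $V(\lambda\delta)=|\lambda|V(\delta)$. By Lemma~\ref{lem:rebase},
\begin{equation}\label{eq:DV}
\Delta(z,\tilde z)\le V(z-\tilde z).
\end{equation}

By (R1) and (R2), $\Phi(c_ke_k)=0$. So the input $c_ke_k$ brings the state $0$ to $e_k$ in time $1/c_k$, while the input $0$ leaves it at $0$. We can append to these two solutions any pair that enters the definition of $\Delta(e_k,0)$. Then \eqref{eq:hyp} gives $V(e_k)\le K$. Changing one coordinate at a time and using \eqref{eq:DV}, we get $\Delta(z,\tilde z)\le K|z-\tilde z|$.

\step{Step 2: $V$ is a norm.} Let $\delta=\delta^1+\delta^2$ and $\varepsilon>0$. Let $z,\tilde z$ be obtained by adding $\varepsilon$ to all coordinates of $\delta^+,\delta^-$. For a large integer $L$, the broken line that goes from $\tilde z$ to $z$ by alternate steps $\delta^1/L$ and $\delta^2/L$ stays in $\R_+^N$. The triangle inequality and \eqref{eq:DV} give
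\[
V(\delta)\le\Delta(z,\tilde z)+2KN\varepsilon\le V(\delta^1)+V(\delta^2)+2KN\varepsilon .
\]
It remains to let $\varepsilon\to0$.

\step{Step 3: dissipativity.} Let $(z,\gamma)$ and $(\tilde z,\tilde\gamma)$ be as in \eqref{eq:diss}, and set $\delta=z-\tilde z$, $v=\gamma-\tilde\gamma$. We can choose $w\in C$ with $w_k=\gamma_k$ when $z_k=0$ and $w_k=\tilde\gamma_k$ when $\tilde z_k=0$. The linear solutions with input $w$ have fluxes $\gamma$ and $\tilde\gamma$, and their difference is $\delta-tv$.

By Lemma~\ref{lem:rebase}, for small $h>0$ a pair of solutions with a common input leads from $\delta^\pm$ to $(\delta-hv)^\pm$. By concatenation, $V(\delta-hv)\le V(\delta)$. Since $V$ is convex, this implies $V(\delta)\le V(\delta+v)$.
\end{proof}

\begin{rem}[The two known theories]\label{rem:norms}
The $L^1$ theory assumes that $\sum_k\operatorname{sign}(r_k-\tilde r_k)(F_k(r_k)-F_k(\tilde r_k))\ge0$ for all constant states satisfying \eqref{eq:jc}. To an equilibrium $(z,\gamma)$, associate the state with $F_k(r_k)=\gamma_k$, $r_k\ge\sigma_k$ if $z_k>0$, and $r_k\le\sigma_k$ otherwise. For two equilibria as in \eqref{eq:diss}, each term of the sum is at most $\operatorname{sign}(z_k-\tilde z_k)(\gamma_k-\tilde\gamma_k)$. So the solver is dissipative for the $\ell^1$ norm.

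The solver of \cite{imz} is $\Phi(d)=\theta\min_k(d_k/\theta_k)$ for a fixed positive vector $\theta$. It is dissipative for
\[
\|\delta\|=\max\big(|\delta_1/\theta_1|,\ \max_k|\delta_k/\theta_k-\delta_1/\theta_1|\big).
\]
Indeed, the second term is unchanged when $\gamma-\tilde\gamma$ is added to $\delta=z-\tilde z$. If the first term is strictly larger, all the $\delta_k$ have the same sign, say positive. Then $\gamma=\Phi(c)\ge\tilde\gamma$.
\end{rem}

\subsection{Well-posed non-holding solvers}

Given weights $p\in(0,\infty)^n$, the \emph{priority solver} \cite{tcci,bno,dgp} is
\[
\Phi_\In(d)=\min(d_\In,sp),\qquad\Phi_\Out(d)=A\Phi_\In(d),
\]
where $s\in[0,\infty]$ is the largest value such that $\min(d_\In,sp)\in\Omega(d)$.

The path $s\mapsto\min(d_\In,sp)$ is nondecreasing and $A$ has positive entries. So $\Phi_\In(d)$ is the only point of $\Omega(d)$ on this path that equals $d_\In$ or exhausts a supply. This description shows that $\Phi$ is continuous, non-holding and satisfies (R1)--(R3). At each $d$ it coincides with one of finitely many linear maps, so it is Lipschitz continuous.

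\begin{proof}[Proof of Theorem~\ref{th:pos}]
By Theorem~\ref{th:char}, it is enough to find a norm. Let $(z,\gamma)$ and $(\tilde z,\tilde\gamma)$ be as in \eqref{eq:diss}, and set $\delta=z-\tilde z$, $v=\gamma-\tilde\gamma$.

\step{Case 1: $n=2$.} Let $p$ maximize $p_1p_2$ over the convex set $\Omega(c)$. Then $\Phi_\In(c)=p$, and the optimality condition gives
\begin{equation}\label{eq:nash}
\xi_1/p_1+\xi_2/p_2\le2\quad\text{for all }\xi\in\Omega(c).
\end{equation}
Let $\kappa=\min_{j,i}a_{ji}p_i$ and
\[
|\delta|_0=\frac{|\delta_1|}{p_1}+\frac{|\delta_2|}{p_2},\qquad
\|\delta\|=\max\Big(|\delta|_0,\ \frac1\kappa|\delta_\Out-A\delta_\In|\Big).
\]
The second term is unchanged when $v$ is added to $\delta$. So we may assume that the first term is strictly larger, and we have to prove $|\delta+v|_0\ge|\delta|_0$. Exchanging the two roads or the two equilibria if necessary, we may also assume $\delta_1>0$.

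We first note that $z_1>0$ implies $\gamma_1/p_1\ge\gamma_2/p_2$. Indeed, $\gamma_1=\min(c_1,sp_1)$ and $\gamma_2\le sp_2$. The claim is clear if $\gamma_1=sp_1$. Otherwise $\gamma_1=c_1\ge p_1$, and it follows from \eqref{eq:nash}.

If $\delta_2<0$, then $z_1>0$ and $\tilde z_2>0$. Applying the claim to both equilibria, we get
\[
|\delta+v|_0-|\delta|_0\ge v_1/p_1-v_2/p_2\ge0 .
\]

If $\delta_2\ge0$, then $(A\delta_\In)_j\ge\kappa|\delta|_0>|\delta_\Out-A\delta_\In|$ for each outgoing road $j$. Hence $z_j\ge\delta_j>0$. It is enough to show that $v_1/p_1+v_2/p_2\ge0$. If $z_2>0$, then $\gamma=\Phi(c)$, and this follows from \eqref{eq:nash}. If $z_2=0$, then $\tilde z_2=0$, and so $v_2=0$. In that case $\gamma_\In$ is maximal in $\{\xi\in\Omega(c):\xi_2\le\gamma_2\}$, a set that contains $\tilde\gamma_\In$. Hence $v_1\ge0$.

\step{Case 2: $n=1$.} The priority solver is the solver of \cite{imz}, and Remark~\ref{rem:norms} applies.

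\step{Case 3: $m=1$.} Take any weights, and define $T(d)=d-\Phi(\min(d,c))$ on $\R_+^N$. We have
\[
T_i(d)=\max(0,\ d_i-c_i,\ d_i-sp_i),\qquad
T_N(d)=\max\Big(0,\ d_N-c_N,\ d_N-\sum_{i\le n}\min(d_i,c_i)\Big),
\]
where $s$ is nonincreasing in $d_\In$ and nondecreasing in $d_N$. After changing the sign of the last coordinate of $d$ and of $T$, the map $T$ is order preserving and, by (R2), preserves the sum of the coordinates. It is therefore nonexpansive in $\ell^1$ \cite{ct}. By (R3), $T(z+\gamma)=z$ for every equilibrium. This gives \eqref{eq:diss} for the $\ell^1$ norm.
\end{proof}

\section{Non-uniqueness for all non-holding solvers}\label{sec:ill}

\subsection{Pairs of solutions and elementary moves}

We choose the fluxes of two solutions first, and their common input afterwards. A \emph{schedule} is a pair of Borel maps $d,\tilde d\colon(0,\infty)\to C$. We associate with it
\[
q(t)=\int_0^t\Phi(d),\qquad\tilde q(t)=\int_0^t\Phi(\tilde d),\qquad Q=\max(q,\tilde q),\qquad\delta=\tilde q-q .
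\]

\begin{lem}[Two solutions with one input]\label{lem:pair}
Let $W\ge Q$ be Lipschitz, with $W(0)=0$ and $W'\in C$. Assume that, for all $k$ and a.e. $t$,
\begin{equation}\label{eq:touch}
\Phi_k(d)=d_k<c_k\ \Rightarrow\ W_k=q_k,\qquad
\Phi_k(\tilde d)=\tilde d_k<c_k\ \Rightarrow\ W_k=\tilde q_k .
\end{equation}
Then $W-q$ and $W-\tilde q$ both solve \eqref{eq:queue} with input $W'$ and start from $0$.
\end{lem}

\begin{proof}
This is Lemma~\ref{lem:basic}(a),(b).
\end{proof}

From now on $\Phi$ is an arbitrary non-holding solver and $n=3$. Since $\delta_\Out=A\delta_\In$, we identify $\delta$ with $\delta_\In\in\R^3$ when we display its values. We do the same for fluxes.

Fix an incoming road $l$, which will be kept closed. Let $d^l$ be the vector $c$ with its $l$-th coordinate replaced by $0$, and let $g=\Phi(d^l)$. Take another road $k$, incoming or outgoing, and a level $0\le s<g_k$. Let $d^{l,k,s}$ be $d^l$ with its $k$-th coordinate replaced by $s$, and let $\gamma^{k,s}=\Phi(d^{l,k,s})$. We have $\gamma^{k,s}_k=s$, since otherwise (R3) would give $\gamma^{k,s}=g$. If $k$ is outgoing, then $\gamma^{k,0}=0$, because the entries of $A$ are positive.

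Suppose that at some time $\delta_l=0$ and $\delta_k\ne0$. The \emph{move} $(k,s)$ is the following piece of schedule. The solution that is ahead on road $k$ uses $d^{l,k,s}$, the other one uses $d^l$, and we stop when $\delta_k=0$. Thus $\tilde d=d^{l,k,s}$ if $\delta_k>0$, and $d=d^{l,k,s}$ if $\delta_k<0$. The move lasts for a time $|\delta_k|/(g_k-s)$ and acts as the linear projection
\begin{equation}\label{eq:move}
\delta\ \longmapsto\ \delta-\delta_k\,\frac{g-\gamma^{k,s}}{g_k-s}.
\end{equation}
During a move, \eqref{eq:touch} holds with $W=Q$.

\subsection{Triangular fluxes}

\begin{proof}[Proof of Theorem~\ref{th:neg}]
We start with the junction \eqref{eq:ex1}. The idea is to transfer a discrepancy from road 1 to road 2, then to road 3, and back to road 1. We show that it comes back larger, whatever the solver.

\step{Step 1: a transfer between two roads.} Let $\{i,j,l\}=\{1,2,3\}$, and assume that $g_i>0$ and $g_j=c_j$. Let $k$ be an outgoing road. Starting from $\delta=e_i$, the move $(k,0)$ leads to $e_i-(a_{ki}/g_k)g$. Since $\Phi$ is non-holding, $\gamma^{i,0}=c_je_j$. So the move $(i,0)$ then cancels $\delta_i$ without changing $\delta_j$. The two moves give
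\begin{equation}\label{eq:transfer}
e_i\ \longmapsto\ -\frac{a_{ki}c_j}{g_k}\,e_j .
\end{equation}

\step{Step 2: from road 1 to road 2.} Take $l=3$. The flux $(1,2,0)$ sends $1.08$ and $1.92$ to roads 4 and 5, which is less than their capacities. Hence $g=(1,2,0)$. With $k=4$, formula \eqref{eq:transfer} gives $e_1\mapsto-\frac{49}{27}e_2$.

\step{Step 3: from road 2 to road 3.} Take $l=1$. The flux $(0,2,2)$ sends $1.9$ and $2.1$ to roads 4 and 5, so $g=(0,2,2)$. With $k=5$, we get $e_2\mapsto-\frac{19}{21}e_3$.

\step{Step 4: from road 3 to road 1.} Take $l=2$. The flux $(1,0,2)$ exceeds the capacity of road 4, while road 5 imposes no restriction. Being maximal, $g$ satisfies
\[
0.98\,g_1+0.9\,g_3=2,\qquad \tfrac{17}{15}\le g_3\le2 .
\]
This is the only place where the solver has a choice.

If $g_3=\frac{17}{15}$, then $g_1=c_1$ and $g_5=\frac2{15}$. With $k=5$, formula \eqref{eq:transfer} gives $e_3\mapsto-\frac34e_1$.

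If $g_3>\frac{17}{15}$, we use the single move $(3,\frac{17}{15})$. Here $\gamma^{3,17/15}=(1,0,\frac{17}{15})$ also saturates road 4. So \eqref{eq:move} gives $e_3\mapsto\frac{0.9}{0.98}e_1$, and $\frac{0.9}{0.98}>\frac34$.

\step{Step 5: the self-similar schedule.} Together, the three transfers multiply $e_1$ by a number of modulus at least
\[
\frac{49}{27}\cdot\frac{19}{21}\cdot\frac34=\frac{133}{108}>1 .
\]
Running them twice, we get a finite sequence of moves, of some total duration $T$, that leads from $e_1$ to $\mu e_1$ with $\mu>1$. Place it on the interval $[t_0,\mu t_0]$, where $t_0=T/(\mu-1)$. Extend it to $(0,\infty)$ by
\begin{equation}\label{eq:selfsim}
d(\mu t)=d(t),\qquad\tilde d(\mu t)=\tilde d(t),\qquad\delta(\mu t)=\mu\,\delta(t).
\end{equation}
The extended function $\delta$ is continuous, satisfies $\delta'=\Phi(\tilde d)-\Phi(d)$ and tends to $0$ as $t\to0$. So it is indeed $\tilde q-q$, and it is not identically zero.

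Lemma~\ref{lem:pair} with $W=Q$ gives two distinct solutions of the queue equation with the same input. By Lemma~\ref{lem:real}(a), this input comes from initial data. Theorem~\ref{th:rep} then gives two distinct solutions of \eqref{eq:lwr}--\eqref{eq:jc}.

\step{Step 6: other junctions.} For larger $n$, add incoming roads with arbitrary positive columns, and keep $d=\tilde d=0$ on them. For larger $m$, split road 5 into $m-1$ roads, dividing its row and its capacity by $m-1$. None of the three factors changes. Finally, the shapes of the three sets $\Omega(d^l)$ are determined by strict inequalities, and the factors depend continuously on $(A,c)$. So the proof applies to all nearby junctions.
\end{proof}

\subsection{General concave fluxes}

For a smooth strictly concave flux the input cannot jump upwards, so the previous schedule cannot be realized. We will reopen the roads gradually, at times when this does not affect $\delta$. We use different roads to create bottlenecks and to perform moves.

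\begin{proof}[Proof of Theorem~\ref{th:smooth}]
The outgoing roads 4, 5, 6 are \emph{narrow}: they have flux $f$ and capacity $1$. The six other roads are \emph{wide}: they have flux $\ell f(\cdot/\ell)$ and capacity $\ell$. The rows 4, 5, 6 of $A$ are
\[
\tfrac1{20}(3,6,1),\qquad\tfrac1{20}(1,3,6),\qquad\tfrac1{20}(6,1,3),
\]
and the rows 7, 8, 9 repeat them. Because of the narrow roads, every feasible flux has all its coordinates at most $10/3$.

Fix $M$ such that $e^{12/M}<85/84$. Then fix an integer $\ell>4$ so large that Lemma~\ref{lem:real}(b) applies on the wide roads with this $M$ and $G=4$. These choices do not depend on the solver.

\step{Step 1: transfers.} Take $l=3$ and start from $\delta=e_2$. In the plane $\gamma_3=0$, the maximal elements of $\Omega(d^3)$ form two segments:
\begin{itemize}
\item one on the line $3\gamma_1+6\gamma_2=20$, from $(0,\frac{10}3)$ to $(\frac{100}{33},\frac{20}{11})$;
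\item one on the line $6\gamma_1+\gamma_2=20$, from $(\frac{100}{33},\frac{20}{11})$ to $(\frac{10}3,0)$.
\end{itemize}
We distinguish three cases.

\smallskip\noindent\textsc{Case A: $g_2>\frac{20}{11}$.} Both $g$ and $\gamma^{2,20/11}$ lie on the first segment. So the move $(2,\frac{20}{11})$ gives $e_2\mapsto2e_1$.

\smallskip\noindent\textsc{Case B: $0<g_2\le\frac{20}{11}$.} Now $g$ lies on the second segment, and $g_2\le\frac35g_1$. The move $(8,0)$ leads to
\[
\tau\,(-3,1,0),\qquad\text{with }\tau=\frac{g_1}{g_1+3g_2}\ge\frac5{14}.
\]
Since $g-\gamma^{2,0}=g_2(-\frac16,1,0)$, the move $(2,0)$ then leads to $-\frac{17}6\tau e_1$. We have $\frac{17}6\tau\ge\frac{85}{84}$.

\smallskip\noindent\textsc{Case C: $g_2=0$.} The move $(8,0)$ leads to $(-3,1,0)$. Since $g-\gamma^{1,0}=\frac{10}3(1,-1,0)$, the move $(1,0)$ then leads to $-2e_2$.

\smallskip
The junction is invariant under cyclic permutations of the incoming roads, up to a relabeling of the outgoing ones. So for each $i$, with $j=i-1$ modulo $3$ and $l$ the third road, we have a \emph{transfer} that takes $e_i$ to $\pm\lambda e_j$ or to $\pm\lambda e_i$, with $\lambda\ge\frac{85}{84}$. All its moves are on wide roads. By iteration we find an index $i$ and a cycle of $P\le6$ transfers that takes $e_i$ to $\mu e_i$, with $\mu\ge(85/84)^P$.

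\step{Step 2: ramps and pauses.} We introduce two further pieces of schedule. In both of them $d=\tilde d$, so that $\delta$ is constant. Each one occupies an interval of the form $[a,ae^{4/M}]$.
\begin{itemize}
\item In a \emph{ramp} on road $k$, we set $d_k(t)=M\log(t/a)$, which increases from $0$ to $4$. The other coordinates are those of $d^l$.
\item In a \emph{pause}, we set $d=d^l$.
\end{itemize}
Between two transfers we keep $d=\tilde d$, equal to $0$ on the two incoming roads where $\delta$ vanishes and to $c_k$ on every other road $k$. Each transfer is now performed as follows: a ramp on road $j$, then a pause, then the moves of Step 1. In Cases B and C, we insert between the two moves a ramp on the outgoing road that has just been blocked. Every ramp thus takes place on a road $k$ with $\delta_k=0$.

Start the cycle at time $1$ from $\delta=\kappa e_i$. The durations of the moves are proportional to $\kappa$, and each transfer has at most two ramps and one pause. As $\kappa\to0$, the final time tends to a limit that is at most $e^{12P/M}<\mu$. Fix $\kappa>0$ so small that the cycle ends before time $\mu$, and wait until that time. Extend the schedule to $(0,\infty)$ by \eqref{eq:selfsim}. As before, $\delta=\tilde q-q$ is not identically zero.

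\step{Step 3: the input.} On the narrow roads, $d_k=\tilde d_k=1$ at all times. We take $W_k(t)=t$, which is the free flow of the constant datum $\sigma_k$. If an incoming road is closed at all times, we take $W_k=0$.

Let $k$ be any other wide road. The set of times at which $\min(d_k,\tilde d_k)<c_k$ is a union of disjoint intervals, which we call \emph{episodes}. An episode, with endpoints $a<b$, consists of three parts: a move $(k,s_0)$, a possibly empty period with $d_k=\tilde d_k=0$, and a ramp. After the move, $q_k=\tilde q_k$ until time $b$. We associate with the episode the function
\[
E(t)=Q_k(a)+\int_a^ts,\qquad
s(t)=\begin{cases}
(s_0+M\log(t/a))^+&\text{if }t<a,\\
\min(d_k(t),\tilde d_k(t))&\text{if }a\le t<b,\\
4&\text{if }t\ge b.
\end{cases}
\]
We have $0\le s\le4$, and $s(t)-M\log t$ is nonincreasing. So $E(t)-Mt\log t$ is concave.

We claim that $E\ge Q_k$ everywhere. Before $a$ we have $s\le Q_k'$. This is clear if $s_0=0$. If $s_0>0$, we are in Case A, and $s$ is positive only during the pause that precedes the move, where $Q_k'=g_k>s_0$. After $a$ we have $s\ge Q_k'$. Indeed, during the move $Q_k$ is the count of the restricted solution, so $Q_k'=s_0$. In the rest of the episode we use (R1), and after $b$ we use the bound $10/3$ on the fluxes. The claim follows.

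Moreover $E=Q_k$ during the move and during the closed period. By (R3), if $\Phi_k(d)<d_k$ at some time of the ramp, the same holds at all later times of the ramp. So the times of the ramp at which $\Phi_k(d)=d_k$ form an initial segment, and $E=Q_k$ on this segment too.

Finally, let $W_k$ be the infimum of $4t$ and of the functions $E$ of all episodes. Then $W_k\ge Q_k$, $W_k(0)=0$, $0\le W_k'\le4$, and $W_k(t)-Mt\log t$ is concave. The previous paragraph gives \eqref{eq:touch}. By Lemma~\ref{lem:real}(b), $W$ is the free flow of some initial data. By Lemma~\ref{lem:pair} and Theorem~\ref{th:rep}, these data have two distinct solutions.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{acd} B. Andreianov, G. M. Coclite, C. Donadello, Well-posedness for vanishing viscosity solutions of scalar conservation laws on a network, \emph{Discrete Contin. Dyn. Syst.} 37 (2017).

\bibitem{akr} B. Andreianov, K. H. Karlsen, N. H. Risebro, A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux, \emph{Arch. Ration. Mech. Anal.} 201 (2011).

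\bibitem{abs} J.-P. Aubin, A. M. Bayen, P. Saint-Pierre, Dirichlet problems for some Hamilton-Jacobi equations with inequality constraints, \emph{SIAM J. Control Optim.} 47 (2008).

\bibitem{be} A. Bernard, A. El Kharroubi, R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\R^n$, \emph{Stochastics Stochastics Rep.} 34 (1991).

\bibitem{bng} A. Bressan, K. T. Nguyen, Conservation law models for traffic flow on a network of roads, \emph{Netw. Heterog. Media} 10 (2015).

\bibitem{bno} A. Bressan, A. Nordli, The Riemann solver for traffic flow at an intersection with buffer of vanishing size, \emph{Netw. Heterog. Media} 12 (2017).

\bibitem{by} A. Bressan, F. Yu, Continuous Riemann solvers for traffic flow at a junction, \emph{Discrete Contin. Dyn. Syst.} 35 (2015).

\bibitem{cfgm} P. Cardaliaguet, N. Forcadel, T. Girard, R. Monneau, Conservation laws and Hamilton-Jacobi equations on a junction: the convex case, \emph{Discrete Contin. Dyn. Syst.} 44 (2024).

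\bibitem{cgp} G. M. Coclite, M. Garavello, B. Piccoli, Traffic flow on a road network, \emph{SIAM J. Math. Anal.} 36 (2005).

\bibitem{ct} M. G. Crandall, L. Tartar, Some relations between nonexpansive and order preserving mappings, \emph{Proc. Amer. Math. Soc.} 78 (1980).

\bibitem{dag} C. F. Daganzo, The cell transmission model, part II: network traffic, \emph{Transportation Res. B} 29 (1995).

\bibitem{dgp} M. L. Delle Monache, P. Goatin, B. Piccoli, Priority-based Riemann solver for traffic flow on networks, \emph{Commun. Math. Sci.} 16 (2018).

\bibitem{di} P. Dupuis, H. Ishii, On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications, \emph{Stochastics Stochastics Rep.} 35 (1991).

\bibitem{fmr} U. S. Fjordholm, M. Musch, N. H. Risebro, Well-posedness theory for nonlinear scalar conservation laws on networks, \emph{Netw. Heterog. Media} 17 (2022).

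\bibitem{gp} M. Garavello, B. Piccoli, Conservation laws on complex networks, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

\bibitem{hps} K. Han, B. Piccoli, W. Y. Szeto, Continuous-time link-based kinematic wave model: formulation, solution existence, and well-posedness, \emph{Transportmetrica B} 4 (2016).

\bibitem{hr} H. Holden, N. H. Risebro, A mathematical model of traffic flow on a network of unidirectional roads, \emph{SIAM J. Math. Anal.} 26 (1995).

\bibitem{im} C. Imbert, R. Monneau, Flux-limited solutions for quasi-convex Hamilton-Jacobi equations on networks, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017).

\bibitem{imz} C. Imbert, R. Monneau, H. Zidani, A Hamilton-Jacobi approach to junction problems and application to traffic flows, \emph{ESAIM Control Optim. Calc. Var.} 19 (2013).

\bibitem{jin} W.-L. Jin, Continuous formulations and analytical properties of the link transmission model, \emph{Transportation Res. B} 74 (2015).

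\bibitem{kr} K. H. Karlsen, N. H. Risebro, A note on front tracking and the equivalence between viscosity solutions of Hamilton-Jacobi equations and entropy solutions of scalar conservation laws, \emph{Nonlinear Anal.} 50 (2002).

\bibitem{lk} J.-P. Lebacque, M. M. Khoshyaran, First-order macroscopic traffic flow models: intersection modeling, network modeling, in \emph{Transportation and Traffic Theory}, Elsevier, 2005.

\bibitem{lions} P.-L. Lions, \emph{Generalized Solutions of Hamilton-Jacobi Equations}, Pitman, 1982.

\bibitem{ls} P.-L. Lions, P. E. Souganidis, Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions, \emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} 28 (2017).

\bibitem{nash} J. F. Nash, The bargaining problem, \emph{Econometrica} 18 (1950).

\bibitem{newell} G. F. Newell, A simplified theory of kinematic waves in highway traffic, \emph{Transportation Res. B} 27 (1993).

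\bibitem{panov} E. Yu. Panov, Existence of strong traces for quasi-solutions of multidimensional conservation laws, \emph{J. Hyperbolic Differ. Equ.} 4 (2007).

\bibitem{tcci} C. M. J. Tamp\`ere, R. Corthout, D. Cattrysse, L. H. Immers, A generic class of first order node models for dynamic macroscopic simulation of traffic flows, \emph{Transportation Res. B} 45 (2011).

\bibitem{yp} I. Yperman, \emph{The Link Transmission Model for Dynamic Network Loading}, PhD thesis, KU Leuven, 2007.

\end{thebibliography}

\end{document}
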